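\documentclass[10pt]{amsart}
\usepackage[margin=1.19in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sE}{\mathcal E}
\newcommand{\sW}{\mathcal W}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fT}{\mathfrak T}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Gr}{Gr}
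\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title{Deformation equivalence of moduli of stable maps to projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Statement of the main results}\label{s:statement}
Fix a complex linear algebraic group $G$, a smooth quasi-projective $G$-variety $Y$, and two equivariant vector bundles $V_1,V_2$ on $Y$ of the same rank $r\ge2$. Write $\Pp(V_i)$ for the bundle of lines in $V_i$, and $h=c_1(\sO(1))$. A curve class on $\Pp(V_i)$ amounts to a pair $(b,d)$, where $b\in H_2(Y;\Z)$ is its image and $d$ is its degree against $h$. Call $(g,n,b,d)$ a \emph{stable type} if $b\ne0$ or $2g-2+n>0$. Each stable type gives two morphisms
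\[
 p_i:\ M_i:=\bM_{g,n}(\Pp(V_i),(b,d))\longrightarrow\bM_{g,n}(Y,b),\qquad i=1,2.
\]
All moduli spaces carry their standard derived structures.

Fan and Lee \cite[Theorem 4.2]{FL} considered a torus acting on a projective GKM manifold $Y$. They showed that the genus zero equivariant Gromov--Witten invariants of $\Pp(V_1)$ and $\Pp(V_2)$ agree whenever the equivariant Chern classes do. Fan \cite{Fa} then proved the non-equivariant statement for all projective $Y$ and all genera. These theorems compare integrals over $M_1$ and $M_2$. We compare the spaces themselves.

A \emph{family} over a smooth connected variety $\Delta$ is an equivariant morphism $W\to\bM_{g,n}(Y,b)\times\Delta$ that is proper, quasi-smooth and of Deligne--Mumford type. In particular it has a relative perfect obstruction theory, so the virtual invariants of its fibres are constant. We also ask for a \emph{decoration}, that is, a family of $n$-pointed prestable curves over $W$ with a line bundle on it. The space $M_i$ is decorated by its universal curve and the pull-back of $\sO(1)$. Two spaces are \emph{deformation equivalent} if a chain of families joins them. They have a \emph{common degeneration} if each is the constant fibre, away from $0$, of a family over $\Pp^1$, and the two fibres at $0$ are isomorphic.

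\begin{thm}[=Theorem \ref{t:spaces}]\label{t:A}\leavevmode
\begin{enumerate}
\item The decorated spaces $M_1$ and $M_2$ have a common degeneration for every stable type if and only if $[V_1]=[V_2]$ in $K^0_G(Y)$.
\item They are deformation equivalent for every stable type if and only if $[V_1]$ and $[V_2]$ are algebraically equivalent in $K^0_G(Y)$.
\end{enumerate}
\end{thm}

This happens even though the two targets need not be homotopy equivalent (Example \ref{e:AR}). The two families in (1) cannot in general be replaced by a single family (Example \ref{e:rigid}).

Next we turn to Gromov--Witten classes. Let $L_j$ be the cotangent lines on $M_i$ and $\psi_j=c_1(L_j)$. For $a,k\in\Z_{\ge0}^n$ put
\begin{align*}
 I_i^K&=p_{i*}\Big(\sO^{\vir}_{M_i}\otimes\bigotimes_j L_j^{a_j}\otimes\ev_j^*\sO(k_j)\Big)\in G_0^G(\bM_{g,n}(Y,b)),\\
 I_i^A&=p_{i*}\Big(\prod_j\psi_j^{a_j}\ev_j^*h^{k_j}\cap[M_i]^{\vir}\Big)\in A_*^G(\bM_{g,n}(Y,b))_\Q .
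\end{align*}
Here $G_0^G$ is the Grothendieck group of equivariant coherent sheaves, with \emph{integer} coefficients. Let $I_i^H$ be the image of $I_i^A$ in equivariant Borel--Moore homology.

\begin{thm}[=Theorem \ref{t:classes}]\label{t:B}
In each line below, the equality on the left is required for all stable types and all $a,k$.
\begin{enumerate}
\item $I_1^K=I_2^K$ if and only if $[V_1]=[V_2]$ in $K^0_G(Y)$.
\item $I_1^A=I_2^A$ if and only if $c_G(V_1)=c_G(V_2)$ in $A^*_G(Y)_\Q$.
\item $I_1^H=I_2^H$ if and only if $c_G(V_1)=c_G(V_2)$ in $H^*_G(Y;\Q)$.
\end{enumerate}
\end{thm}

\begin{thm}[=Theorem \ref{t:numbers}]\label{t:C}
Suppose that $Y$ is projective and $c_G(V_1)=c_G(V_2)$ in $H^*_G(Y;\Q)$. Then $\Pp(V_1)$ and $\Pp(V_2)$ have the same equivariant descendant Gromov--Witten invariants in all genera. If $G$ is connected, they also have the same equivariant $K$-theoretic descendant invariants in all genera.
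\end{thm}

Under the hypotheses of \cite{FL} the two $K$-classes are equal, so all three theorems apply (Corollary \ref{c:GKM}). The ``if'' parts of Theorems \ref{t:A} and \ref{t:B} remain true when $\Pp^{r-1}$ is replaced by any smooth projective $\GL_r$-variety (Proposition \ref{p:general}). Equality of $K$-classes also gives a common degeneration over an orbifold base (Theorem \ref{t:orbifold}). Over such a base, even the integral Chern classes fail to determine the Gromov--Witten theory.

\subsection{Motivations}
Non-split projective bundles occur in the study of ordinary flops, where \cite{LLQW} reduces them to split ones by degeneration. Questions 1 and 2 of \cite{FL} ask whether the theory of $\Pp(V)$ is governed by $c(V)$, or at least by $[V]\in K^0(Y)$. Fan answered the first, and hence the second, by a recursion coming from localization on $\Pp(V\oplus\sO)$. He points out that the answer is surprising, since Chern classes do not determine the topological type of a bundle. Theorem \ref{t:A} gives a geometric reason for the phenomenon, and shows that the $K$-class is the exact invariant at the level of moduli spaces. To our knowledge, neither this theorem nor the $K$-theoretic statements above were known. The first sentence of the conclusion of Theorem \ref{t:C} is the equivariant form of Fan's theorem, for which we obtain a new proof.

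The closest method is that of Iritani and Koto \cite{IK}, extended to toric and flag bundles in \cite{Ko,CK}. They cut $\Pp(V)$ out of $Y\times\Pp^{N-1}$ by a section of a convex bundle and apply quantum Lefschetz \cite{KKP}. As they note, this confines the method to genus zero. In other directions, Manolache \cite{Ma} studied the push-forward of the virtual class along $p_i$, and \cite{Op} shows that Virasoro constraints pass from $Y$ to $\Pp(V)$.

Two changes make a Lefschetz argument work in every genus. First, the ambient space is built over the universal curve of $\bM_{g,n}(Y,b)$ instead of over $Y$. There one can twist by a line bundle that is positive on all components, including those contracted in $Y$. Second, the ambient space is a bundle over a Grassmannian of $r$-planes, so that the equations involve only the universal quotient bundle, which inherits this positivity. As a result $M_1$ and $M_2$ become zero loci of two vector bundles on \emph{one} moduli space, and these bundles depend on $V_i$ through an exact functor.

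\subsection{Discussions}
We compare two bundles over a fixed base and give no algorithm for computing their invariants; for that see \cite{Fa,IK}. Our families are constructed for one type at a time, and they cannot respect all gluing maps (Remark \ref{r:gluing}). The following questions remain.

\begin{ques}
Let $V_1,V_2$ be stably isomorphic complex vector bundles on a closed symplectic manifold. Are the moduli spaces of pseudoholomorphic curves in $\Pp(V_1)$ and $\Pp(V_2)$ cobordant as derived orbifolds?
\end{ques}

\begin{ques}
What replaces $K^0$ in Theorem \ref{t:A} for structure groups other than $\GL_r$?
\end{ques}

Several ingredients are borrowed. The stack of contractions in Section \ref{s:sections} is adapted from Behrend's proof of the product formula \cite{Be}. The derived form of quantum Lefschetz is due to Kern \cite{Ke}. Cutting out a point of a moduli space by a universal homomorphism is the diagonal technique of Ellingsrud and Str{\o}mme \cite{ES}. Lemma \ref{l:heller} is Heller's criterion \cite{He}. Proposition \ref{p:zero} is an explicit version of the fact that Euler classes in derived cobordism \cite{LS,An} depend only on the $K$-class.

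\section{Virtual deformations}

\subsection{Conventions}
A stack means a derived Artin stack, locally of finite type over $\C$. Fibre products and zero loci are derived. Properness, ampleness, the Deligne--Mumford property, and the groups $A_*$, $H_*$, $G_0$ refer to classical truncations. Chow groups and homology have rational coefficients. The Grothendieck group of vector bundles is denoted by $K^0$. Actions of $G$ are handled by passing to quotient stacks. We often omit pull-backs from the notation.

A morphism is \emph{quasi-smooth} if its tangent complex is perfect, with Tor-amplitude in cohomological degrees $\le1$. This property is stable under composition and base change. It holds for any morphism between smooth stacks, and for the inclusion $\iota:Z(s)\to N$ of the zero locus of a section $s$ of a vector bundle $E$.

A quasi-smooth Deligne--Mumford stack $N$ has a virtual class and a virtual structure sheaf. For stable maps these are the usual ones; see \cite{STV}, \cite{Le} and the introduction of \cite{KMMP}. By functoriality of virtual classes \cite{KKP,Kh} and by the Koszul resolution, we have, also equivariantly,
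\begin{equation}\label{e:euler}
 \iota_*[Z(s)]^{\vir}=e(E)\cap[N]^{\vir},\qquad
 \iota_*\sO^{\vir}_{Z(s)}=\lambda_{-1}(E^\vee)\otimes\sO^{\vir}_N .
\end{equation}

\begin{defn}\label{d:def}
Let $B$ be a quasi-compact stack. The letter $\Delta$ always denotes a smooth connected quasi-projective variety.
\begin{itemize}
\item A \emph{$B$-space} is a proper quasi-smooth morphism $M\to B$ of Deligne--Mumford type. A \emph{family} of $B$-spaces over $\Delta$ is a $(B\times\Delta)$-space.
\item \emph{Deformation equivalence} is the equivalence relation generated by being fibres of one family.
\item Two $B$-spaces $M_1,M_2$ have a \emph{common degeneration} if there are families $W_1,W_2$ over $\Pp^1$ with $W_i|_{\Pp^1\setminus0}\cong M_i\times(\Pp^1\setminus0)$ and $W_1|_0\cong W_2|_0$.
\item Two classes in $K^0(B)$ are \emph{algebraically equivalent} if their difference is $[\sW_t]-[\sW_{t'}]$ for a vector bundle $\sW$ on some $B\times\Delta$ and points $t,t'\in\Delta$.
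\end{itemize}
\end{defn}

The differences $[\sW_t]-[\sW_{t'}]$ form a subgroup, as one sees by taking direct sums over products of parameter spaces. If $N$ is a $B$-space, then a family of $N$-spaces is also a family of $B$-spaces, and every curve or bundle on $N$ pulls back to it.

\subsection{Zero loci of bundles with the same class}

\begin{lem}\label{l:heller}
If two vector bundles $E_1,E_2$ on a stack have the same class in $K^0$, then there are vector bundles $K',K'',R$ and exact sequences
\[
 0\to K'\xrightarrow{\,j_i\,}E_i\oplus R\to K''\to0,\qquad i=1,2.
\]
\end{lem}

\begin{proof}
Write $E_1-E_2$ as a combination of the defining relations of $K^0$, and collect the relations of each sign by direct sum. This gives two exact sequences $0\to J_i'\to J_i\to J_i''\to0$ with
\[
 K'':=E_1\oplus J_1'\oplus J_1''\oplus J_2\ \cong\ E_2\oplus J_2'\oplus J_2''\oplus J_1 .
\]
Put $K'=J_1'\oplus J_2'$ and $R=J_1'\oplus J_2'\oplus J_1\oplus J_2$. Let $j_1$ send $J_1'$ into $J_1$, and $J_2'$ onto the summand $J_2'$. Define $j_2$ symmetrically.
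\end{proof}

\begin{prop}\label{p:zero}
Let $s_1,s_2$ be sections of vector bundles $E_1,E_2$ on a quasi-compact stack $N$.
\begin{enumerate}
\item If $[E_1]=[E_2]$, the $N$-spaces $Z(s_1)$ and $Z(s_2)$ have a common degeneration.
\item If $[E_1]$ and $[E_2]$ are algebraically equivalent, they are deformation equivalent.
\end{enumerate}
\end{prop}

\begin{proof}
For any vector bundle $R$ on $N$, consider $P=\Pp(\sO\oplus R)$ with its tautological sections $x$ of $\sO(1)$ and $y$ of $R(1)$. The locus $Z(y)$ is $\Pp(\sO)=N$, and $x$ is invertible on it. Hence
\begin{equation}\label{e:stabilize}
 Z(s_i)=Z(\sigma_i),\qquad\text{where }\sigma_i=(xs_i,y)\text{ is a section of }(E_i\oplus R)(1)\text{ on }P .
\end{equation}

(1) Take $R$ from Lemma \ref{l:heller}. Let $z$ be a nonzero section of $\sO_{\Pp^1}(1)$ vanishing at $0$. On $N\times\Pp^1$ define the vector bundle
\[
 \sE_i=\operatorname{coker}\Big(K'\xrightarrow{(z,\,j_i)}\big(K'\otimes\sO_{\Pp^1}(1)\big)\oplus(E_i\oplus R)\Big).
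\]
The natural map $\phi_i:E_i\oplus R\to\sE_i$ is an isomorphism away from $0$, and $\sE_i|_0\cong K'\oplus K''$. Let $W_i\subset P\times\Pp^1$ be the zero locus of the section $z\,\phi_i(\sigma_i)$ of $\sE_i\otimes\sO_P(1)\otimes\sO_{\Pp^1}(1)$. It is proper and quasi-smooth over $N\times\Pp^1$. Away from $0$ it is the constant family with fibre $Z(\sigma_i)=Z(s_i)$. Its fibre at $0$ is the derived zero locus of the zero section of $(K'\oplus K'')(1)$, which does not depend on $i$.

(2) Write $[E_1\oplus\sW_{t'}]=[E_2\oplus\sW_t]$ and use \eqref{e:stabilize} with $R=\sW_{t'}$. Let $W$ be the zero locus of the zero section of $(E_2\oplus\sW)(1)$ on $P\times\Delta$. By part (1), applied on $P$, the spaces $Z(\sigma_1)$ and $W|_t$ have a common degeneration, and so do $Z(\sigma_2)$ and $W|_{t'}$.
\end{proof}

\section{Stable sections}\label{s:sections}

This section describes stable maps to a fibre bundle relative to stable maps to its base. Fix $g$ and $n$, and let $\fM$ be the smooth stack of $n$-pointed prestable curves of genus $g$.

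\subsection{Contractions}

\begin{defn}
A \emph{contraction} is a morphism $c:C'\to C$ between families of curves in $\fM$ which preserves the markings and for which $\sO_C\to Rc_*\sO_{C'}$ is an isomorphism.
\end{defn}

The last condition is open, commutes with base change, and can be tested on geometric fibres. On such a fibre it says that $c$ is an isomorphism outside finitely many points of $C$, whose preimages are trees of rational curves. A tree over a node meets the rest of $C'$ twice and has no marking. A tree over a smooth point meets the rest once and has at most one marking. Thus contractions are exactly the composites of blow-downs of smooth rational components with at most two special points. In particular, a contraction onto a stable curve is the stabilization.

Let $\fT$ be the classical stack of contractions. It is locally closed in a Hom space over $\fM\times\fM$, hence algebraic and locally of finite type.

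\begin{lem}\label{l:etale}
The source morphism $\fT\to\fM$, $c\mapsto C'$, is \'etale. Consequently $\fT$ is smooth, and the target morphism $c\mapsto C$ is quasi-smooth.
\end{lem}

\begin{proof}
Let $c:C'\to C$ be a contraction over an Artin local scheme, and let $\widetilde C'$ be a deformation of $C'$ over a small extension with ideal $I$. Denote closed fibres by a subscript $0$. Since $Rc_*\sO_{C'_0}=\sO_{C_0}$, the sequence
\[
 0\to I\otimes\sO_{C_0}\to c_*\sO_{\widetilde C'}\to\sO_C\to0
\]
is exact. So $c_*\sO_{\widetilde C'}$ is the structure sheaf of a flat deformation $\widetilde C$ to which $c$ extends. We mark $\widetilde C$ by the images of the markings of $\widetilde C'$. For any other extension of $c$, the structure sheaf of the target maps to $c_*\sO_{\widetilde C'}$, and this map is an isomorphism by the five lemma. Hence the extension is unique up to a unique isomorphism.
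\end{proof}

\begin{lem}\label{l:closed}
In a family of marking-preserving morphisms $c:C'\to C$ between curves in $\fM$, the contractions form an open and closed locus.
\end{lem}

\begin{proof}
We check stability under specialization. Take as base a complete discrete valuation ring with algebraically closed residue field, and assume that the generic fibre is a contraction. Specialization of cycles gives $c_*[C_0']=[C_0]$. Therefore $c$ is an isomorphism over an open subset of $C$ that meets every component of $C_0$. Add markings in this subset until $C$ is stable, and lift them to $C'$.

Let $C'\to C''$ be the stabilization for the enlarged set of markings. On the generic fibre it coincides with $c$. As the moduli stack of stable curves is separated, $C''\cong C$. The two morphisms $C'\to C$ agree on the generic fibre, hence everywhere. So $c$ is a contraction.
\end{proof}

\subsection{Moduli of stable sections}
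We use the following facts from \cite[Theorem 5.1.1]{HP} and \cite[\S3]{KMMP}. Let $\pi:C'\to S$ be a family of prestable curves over a stack, and let $\sX'\to C'$ be smooth and quasi-projective. Then the derived Weil restriction $\Sec(\sX'/C')$, which parametrizes sections $u$ of $\sX'$ over the fibres of $\pi$, is a stack. Its tangent complex over $S$ is $R\pi_*u^*T_{\sX'/C'}$, so it is quasi-smooth over $S$. The functor $\Sec$ is a right adjoint and thus preserves fibre products. It takes the total space of a vector bundle $H$ to the total space of $R\pi_*H$.

Now let $C\to B$ be a family of curves in $\fM$ over a quasi-compact stack, and let $\sX\to C$ be smooth and projective. Form $B'=B\times_{\fM}\fT$ using the target morphism. Over $B'$ we have the universal contraction $c:C'\to C$.

\begin{defn}
The stack $\bM(\sX)$ of \emph{stable sections} is the open substack of $\Sec(\sX\times_CC'/C')$ on which the map $u:C'\to\sX$ is non-constant on every component that is contracted by $c$ and has fewer than three special points.
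\end{defn}

\begin{lem}\label{l:proper}
Let $H$ be a line bundle on $\sX$ that is ample relative to $C$. The open and closed substack of $\bM(\sX)$ on which $u^*H$ has a given degree is a $B$-space.
\end{lem}

\begin{proof}
The morphism $\bM(\sX)\to B'$ is quasi-smooth, and so is $B'\to B$ by Lemma \ref{l:etale}. The other assertions concern truncations and are local on $B$. We may therefore assume that $B$ is a connected affine scheme and that $C$ has an ample line bundle $A$. Then $H\otimes A^m$ is ample for large $m$, and its degree is constant on our substack. The stable maps of this degree to the fibres of $\sX\to B$ form a proper Deligne--Mumford stack over $B$ \cite{BM,AV}. Inside it, we first require that the markings lie over those of $C$, which is a closed condition. We then require that $C'\to C$ be a contraction, which is open and closed by Lemma \ref{l:closed}.
\end{proof}

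\subsection{Comparison with stable maps}

\begin{prop}\label{p:compare}
Let $X\to Y$ be a smooth projective morphism of smooth quasi-projective $G$-varieties. Assume $b\ne0$ or $2g-2+n>0$, and let $f:C\to Y$ be the universal map over $B=\bM_{g,n}(Y,b)$. There is a canonical, in particular $G$-equivariant, isomorphism of derived stacks
\[
 \bM(C\times_YX)\ \cong\ \coprod_{\beta\mapsto b}\bM_{g,n}(X,\beta),
\]
compatible with the universal curves and their maps to $X$.
\end{prop}

\begin{proof}
Let $\Map(Y)\to\fM$ be the derived stack of all maps from prestable curves to $Y$. Sending $(f,c)$ to $f\circ c$ defines a morphism $B'\to\Map(Y)$, which factors as
\[
 B'\hookrightarrow\Map(Y)\times_{\fM,\,\mathrm{target}}\fT\longrightarrow\Map(Y)\times_{\fM,\,\mathrm{source}}\fT\longrightarrow\Map(Y).
\]
The first arrow is an open immersion, and the last is \'etale by Lemma \ref{l:etale}. On tangent complexes over $\fT$, the middle arrow is $R\Gamma(C,f^*T_Y)\to R\Gamma(C',c^*f^*T_Y)$. This is an isomorphism because $Rc_*\sO_{C'}=\sO_C$. So $B'\to\Map(Y)$ is \'etale. Since
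\[
 \Sec(C'\times_YX/C')=B'\times_{\Map(Y)}\Map(X),
\]
the morphism $\bM(C\times_YX)\to\Map(X)$ is \'etale as well.

Its image consists of stable maps. Indeed, components contracted by $c$ are covered by the definition of a stable section. Any other component of $C'$ has the same normalization as its image in $C$, with at least as many special points, and $f$ is stable.

Conversely, let $C'\to X$ be a stable map whose class lies over $b$. The composite $C'\to Y$ factors as a contraction followed by a stable map, uniquely up to a unique isomorphism \cite{BM}. Our \'etale morphism therefore induces an equivalence between the groupoids of $\C$-points of the two stacks in the statement. Hence it is an isomorphism.
\end{proof}

\section{A Lefschetz relation in all genera}

\subsection{Statement}
Let $F$ be a smooth projective $\GL_r$-variety. A vector bundle $V$ of rank $r$ has an associated bundle $F(V)$ with fibre $F$, and $F(V)$ maps to $[F/\GL_r]$. A map from a curve to $[F/\GL_r]$ has a \emph{degree} $\delta:\Pic^{\GL_r}(F)\to\Z$, which records the degrees of the pull-backs of line bundles. We write $\bM(F(V),\delta)$ for the open and closed substack of stable sections of degree $\delta$.

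\begin{thm}\label{t:lefschetz}
Let $C\to B$ be a family of curves in $\fM$ over a quasi-compact stack, with a relatively ample line bundle. Let $V_1,V_2$ be vector bundles of rank $r$ on $C$, and fix $\delta$. There exist a $B$-space $N$, a family of curves $\pi:C'\to N$ with a contraction to $C\times_BN$, a morphism $C'\to[F/\GL_r]$, and a vector bundle $Q$ on $C'$, with the following properties.
\begin{enumerate}
\item The complex $E_i=R\pi_*(V_i^\vee\otimes Q)$ is a vector bundle for $i=1,2$.
\item There is a section $s_i$ of $E_i$ with $Z(s_i)\cong\bM(F(V_i),\delta)$ over $B$. This isomorphism is compatible with the contractions and with the morphisms to $[F/\GL_r]$.
\item If $[V_1]$ and $[V_2]$ are equal, respectively algebraically equivalent, in $K^0(C)$, then so are $[E_1]$ and $[E_2]$ in $K^0(N)$.
\end{enumerate}
\end{thm}

No positivity is assumed of the $V_i$, and the genus is arbitrary.

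\subsection{Proof of Theorem \ref{t:lefschetz}}

\emph{Step 1: a positive twist.}
Let $\mathcal V$ be the following collection of vector bundles on $C$. It always contains $V_1$ and $V_2$. In the situation of (3), write $[V_1\oplus\sW_{t'}]=[V_2\oplus\sW_t]$ with $\sW$ a bundle on $C\times\Delta$, taking $\sW=0$ if $[V_1]=[V_2]$. Lemma \ref{l:heller} gives exact sequences
\begin{equation}\label{e:sequences}
 0\to K'\to V_1\oplus\sW_{t'}\oplus R\to K''\to0,\qquad
 0\to K'\to V_2\oplus\sW_{t}\oplus R\to K''\to0 .
\end{equation}
In this case we add to $\mathcal V$ the bundles $K',K'',R$ and all members of the family $\sW$.

Both $B$ and $B\times\Delta$ are quasi-compact. By Serre's theorems, a high power $A$ of the given ample line bundle has the following properties on every geometric fibre $C_0$ of $C\to B$: it is globally generated, $H^1(C_0,A)=0$, and
\[
 H^1(C_0,V^\vee\otimes V_i\otimes A)=0\qquad\text{for all }V\in\mathcal V\text{ and }i=1,2 .
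\]
The direct image of $A$ is then a vector bundle $D$ on $B$. The evaluation $D\to A$ on $C$ is surjective, so $\sO_C$ is a subbundle of $A\otimes D^\vee$. It follows that both $V_1$ and $V_2$ are subbundles of
\[
 U=(V_1\oplus V_2)\otimes A\otimes D^\vee .
\]
Since $D$ is trivial on each fibre,
\begin{equation}\label{e:vanish}
 H^1(C_0,V^\vee\otimes U)=0\qquad\text{for all }V\in\mathcal V .
\end{equation}

\emph{Step 2: the ambient space.}
Let $0\to S\to U\to Q\to0$ be the tautological sequence on the Grassmann bundle $\Gr(r,U)\to C$. Put
\[
 \sX=F(S),\qquad N=\bM(\sX,\delta),
\]
where the degree is taken with respect to the morphism $F(S)\to[F/\GL_r]$. Choose a linearized ample line bundle on $F$. The induced bundle on $\sX$, tensored with a high power of $\det S^\vee$, is ample relative to $C$. It is pulled back from $[F/\GL_r]$, so its degree is fixed by $\delta$. By Lemma \ref{l:proper}, $N$ is a $B$-space. Let $u:C'\to\sX$ be the universal map. The bundle $Q$ of the theorem is $u^*Q$.

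\emph{Step 3: vanishing of $H^1$.}
Let $V\in\mathcal V$, and consider a geometric point of $N$, with contraction $c:C_0'\to C_0$. The bundle $V^\vee\otimes Q$ on $C'_0$ is a quotient of $c^*(V^\vee\otimes U)$. By \eqref{e:vanish},
\[
 H^1\big(C_0',c^*(V^\vee\otimes U)\big)=H^1(C_0,V^\vee\otimes U)=0 .
\]
The functor $H^1$ is right exact on a curve, so $H^1(C'_0,V^\vee\otimes Q)=0$. By cohomology and base change,
\[
 E(V):=R\pi_*(V^\vee\otimes Q)
\]
is a vector bundle on $N$. This proves (1).

In the same way $E(\sW)$ is a vector bundle on $N\times\Delta$. Applying $E$ to \eqref{e:sequences} gives exact sequences of vector bundles, and so $[E_1]-[E_2]=[E(\sW)_t]-[E(\sW)_{t'}]$. This proves (3).

\emph{Step 4: the zero loci.}
The composite $V_i\to U\to Q$ is a section $\tau_i$ of $V_i^\vee\otimes Q$ on $\Gr(r,U)$. It vanishes only where $S=V_i$. Locally on $C$ we may split $U=V_i\oplus V'$. On the chart $\operatorname{Hom}(V_i,V')$ of the Grassmannian, $\tau_i$ is then, up to sign, the tautological coordinate. Hence the derived zero locus of $\tau_i$ is the section of $\Gr(r,U)\to C$ defined by $V_i$.

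Pulling back to $\sX$, we obtain
\[
 F(V_i)=\sX\times_{\operatorname{Tot}(V_i^\vee\otimes Q)}\sX ,
\]
where the two maps to the total space are $\tau_i$ and the zero section. Apply $\Sec$ over $B'$ to this fibre product and restrict to $N$. By Step 3, the total space of $V_i^\vee\otimes Q$ becomes the total space of $E_i$, and $\tau_i$ becomes a section $s_i$ of $E_i$. A section of $F(V_i)$ is stable of degree $\delta$ exactly when it is so as a section of $\sX$. Therefore $Z(s_i)=\bM(F(V_i),\delta)$, which is (2). \qed

\begin{rmk}
It would not be enough to apply Proposition \ref{p:zero} to the targets. For example, an elliptic sextic in $\Pp^3$ and a union of two disjoint smooth plane cubics are both zero loci of rank two bundles with $c_1=4$ and $c_2=6$, by Serre's construction. These bundles have the same $K$-class, so the two curves have a common degeneration in the sense of Definition \ref{d:def}. Yet their genus one, degree three invariants with one hyperplane insertion are $0$ and $6$.
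\end{rmk}

\section{Gromov--Witten theory of projective bundles}

We return to $G$, $Y$, $V_1$, $V_2$ as in Section \ref{s:statement}.

\subsection{Arbitrary fibres}
Fix $(g,n,b)$ with $b\neq0$ or $2g-2+n>0$, and fix $F$ and $\delta$. Let $M_i^F$ be the moduli stack of stable maps to $F(V_i)$ of degree $\delta$ whose class lies over $b$.

By Sumihiro's theorem, $Y$ has a $G$-linearized ample line bundle $H$. Then $\omega_{C/B}(\sum x_j)\otimes f^*H^3$ is relatively ample on the universal curve $C$ over $B=[\bM_{g,n}(Y,b)/G]$. Apply Theorem \ref{t:lefschetz} to $f^*V_1$ and $f^*V_2$, and use Proposition \ref{p:compare}. In equivariant language, we obtain a quasi-smooth Deligne--Mumford $G$-stack $N$, proper and quasi-smooth over $\bM_{g,n}(Y,b)$, and embeddings
\[
 \iota_i:M_i^F=Z(s_i)\hookrightarrow N .
\]
The universal curve of $M^F_i$ and its maps to $Y$ and to $[F/\GL_r]$ are restricted from $N$. Hence so are the cotangent lines and all insertions coming from $Y$ or from $[F/\GL_r]$.

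\begin{prop}\label{p:general}\leavevmode
\begin{enumerate}
\item If $[V_1]=[V_2]$ in $K^0_G(Y)$, then $M_1^F$ and $M_2^F$ have an equivariant common degeneration over $N$, and $\iota_{1*}\sO^{\vir}=\iota_{2*}\sO^{\vir}$ in $G_0^G(N)$.
\item If $[V_1]$ and $[V_2]$ are algebraically equivalent, then $M_1^F$ and $M_2^F$ are equivariantly deformation equivalent over $N$.
\item If $c_G(V_1)=c_G(V_2)$ in $A_G^*(Y)$, respectively in $H_G^*(Y)$, then $\iota_{1*}[M^F_1]^{\vir}=\iota_{2*}[M^F_2]^{\vir}$ in $A_*^G(N)$, respectively in $H_*^G(N)$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (2) follow from Theorem \ref{t:lefschetz}(3), Proposition \ref{p:zero} and \eqref{e:euler}. Here we use that the class of an exterior power depends only on the class of the bundle.

For (3), let $\alpha\in A_*^G(N)$. Grothendieck--Riemann--Roch for the family of nodal curves $\pi:C'\to N$ gives
\[
 \ch(E_i)\cap\alpha=\pi_*\big(\ch(V_i^\vee)\ch(Q)\td(T_\pi)\cap\pi^*\alpha\big).
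\]
To justify this, pass to a finite-dimensional approximation of the Borel construction. There $\alpha$ is a rational combination of proper push-forwards of fundamental classes of smooth quasi-projective varieties, and over such a variety the formula is contained in \cite[\S18.3]{Fu}.

The cycle class map commutes with proper push-forward and with Chern classes. So in either case $\ch_m(E_1)\cap\alpha$ and $\ch_m(E_2)\cap\alpha$ agree in the relevant group, for all $m$ and all algebraic classes $\alpha$. In a product $\ch_{m_1}(E_1)\cdots\ch_{m_l}(E_1)\cap[N]^{\vir}$ we can thus replace $E_1$ by $E_2$ one factor at a time, absorbing the other factors into $\alpha$. By Riemann--Roch on the fibres of $\pi$, the bundles $E_1$ and $E_2$ have the same rank. Hence $e(E_1)\cap[N]^{\vir}=e(E_2)\cap[N]^{\vir}$, and \eqref{e:euler} finishes the proof.
\end{proof}

\subsection{Moduli spaces and classes}
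Take $F=\Pp^{r-1}$. The group $\Pic^{\GL_r}(F)$ is generated by $\sO(1)$ and the determinant. Each hypothesis on $V_1,V_2$ that we consider implies $\int_bc_1(V_1)=\int_bc_1(V_2)$. So $M_i=M_i^F$ for both $i$, with the same degree $\delta=(d,\int_bc_1(V_i))$.

\begin{thm}\label{t:spaces}
The decorated spaces $M_1$ and $M_2$ have a common degeneration for all stable types if and only if $[V_1]=[V_2]$ in $K^0_G(Y)$. They are deformation equivalent for all stable types if and only if $[V_1]$ and $[V_2]$ are algebraically equivalent.
\end{thm}

\begin{proof}
Sufficiency is Proposition \ref{p:general}(1) and (2), with the decorations pulled back from $N$.

For necessity take the type $(0,3,0,0)$, for which $p_i$ is the projection $\Pp(V_i)\to Y$. Let $p:W\to Y\times\Delta$ be a decorated family, and let $\ell$ be the restriction of its line bundle to the first marking. Since $W$ is quasi-smooth and $p$ is proper of Deligne--Mumford type, $Rp_*\ell$ is a bounded complex with coherent cohomology. As $Y\times\Delta$ is smooth, this complex has a class in $K^0_G(Y\times\Delta)$ \cite{Th}. By derived base change, its restriction to $Y\times\{t\}$ is the class attached in the same way to the fibre $W|_t$.

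This class is therefore constant up to algebraic equivalence. It is constant when $\Delta=\Pp^1$, because $K_G^0(Y\times\Pp^1)$ is generated over $K^0_G(Y)$ by $\sO$ and $\sO(-1)$. For $\Pp(V_i)$ the class is $[Rp_{i*}\sO(1)]=[V_i^\vee]$.
\end{proof}

\begin{thm}\label{t:classes}
The equalities $I^K_1=I^K_2$, $I^A_1=I^A_2$, $I^H_1=I^H_2$, each for all stable types and all $a,k$, are equivalent respectively to $[V_1]=[V_2]$ in $K^0_G(Y)$, to $c_G(V_1)=c_G(V_2)$ in $A_G^*(Y)$, and to $c_G(V_1)=c_G(V_2)$ in $H^*_G(Y)$.
\end{thm}

\begin{proof}
The insertions are restricted from $N$, and $p_i$ factors through $N$. So sufficiency follows from Proposition \ref{p:general} and the projection formula. For necessity take the type $(0,3,0,0)$ again. The classes $I_i^K$ then include $[V_i^\vee]$, and the classes $I_i^A$ and $I_i^H$ include all equivariant Segre classes of $V_i$.
\end{proof}

\begin{cor}\label{c:GKM}
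Let a torus $T$ act on a smooth projective variety $Y$ with finitely many fixed points, and suppose $c_T(V_1)=c_T(V_2)$ in $H_T^*(Y)$. Then for every stable type, $M_1$ and $M_2$ have a $T$-equivariant common degeneration, $I_1^K=I_2^K$, and $I_1^A=I_2^A$.
\end{cor}

\begin{proof}
The equivariant Chern polynomial at a fixed point determines the weights of the fibre. So $[V_1]-[V_2]$ restricts to zero on $Y^T$, and is torsion over $R(T)$ by the localization theorem. The Bia{\l}ynicki-Birula decomposition shows that $K^0_T(Y)$ is a free $R(T)$-module. Hence $[V_1]=[V_2]$.
\end{proof}

\subsection{Numerical invariants}
The equivariant cohomology of $\Pp(V_i)$ is spanned by the classes $\alpha h^k$ with $\alpha\in H_G^*(Y)$. Its equivariant $K$-theory is spanned by the classes $\alpha\otimes\sO(k)$ with $\alpha\in K^0_G(Y)$. We match insertions that are given by the same expression. In cohomology this is the isomorphism $\mathfrak F$ of \cite{FL}.

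\begin{thm}\label{t:numbers}
Let $Y$ be projective and $c_G(V_1)=c_G(V_2)$ in $H^*_G(Y;\Q)$. For all $g,n,b,d$, the invariant
\[
 \big\langle\psi^{a_1}\alpha_1h^{k_1},\dotsc,\psi^{a_n}\alpha_nh^{k_n}\big\rangle^{\Pp(V_i)}_{g,n,(b,d)}\in H_G^*(\mathrm{pt};\Q),\qquad\alpha_j\in H^*_G(Y),
\]
does not depend on $i$. If $G$ is connected, neither does
\[
 \chi\Big(M_i,\ \sO^{\vir}\otimes\bigotimes_jL_j^{a_j}\otimes\ev_j^*\big(\alpha_j\otimes\sO(k_j)\big)\Big)\in R(G),\qquad\alpha_j\in K^0_G(Y).
\]
\end{thm}

\begin{proof}
Assume first that the type is stable. The classes $\ev_j^*\alpha_j$ are pulled back along $p_i$, so the first assertion follows from Theorem \ref{t:classes}.

For the second assertion we may replace $G$ by a maximal torus $T$, since $R(G)\to R(T)$ is injective. By \eqref{e:euler} the invariant equals
\[
 \sum_m(-1)^m\chi(N,\xi\otimes\Lambda^mE_i^\vee)
\]
for a class $\xi\in G_0^T(N)$ that is independent of $i$. We move each term to a power of $Y$, working on classical truncations.

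Serre duality gives $E_i^\vee[-1]=R\pi_*(V_i\otimes Q^\vee\otimes\omega_\pi)$. Let $\pi_m$ and $f_m$ be the projections of the $m$-fold fibre product of $C'$ over $N$ to $N$ and to $Y^m$. The first is flat and the second is proper. Define
\[
 \kappa_m=Rf_{m*}\big(\pi_m^*\xi\otimes(Q^\vee\otimes\omega_\pi)^{\boxtimes m}\big)\in G_0^{T\times S_m}(Y^m)=K^0_{T\times S_m}(Y^m).
\]
This class does not depend on $i$. By the K\"unneth and projection formulas,
\[
 \chi\big(Y^m,V_i^{\boxtimes m}\otimes\kappa_m\big)=\chi\big(N,\xi\otimes(E_i^\vee[-1])^{\otimes m}\big)\quad\text{in }R(T\times S_m).
\]
The $S_m$-invariant part of the right side is $(-1)^m\chi(N,\xi\otimes\Lambda^mE_i^\vee)$. So it suffices to show that the trace of each $\sigma\in S_m$ on the left side, an element of $R(T)\otimes\C$, is independent of $i$.

Let $\sigma$ have cycle lengths $m_1,\dotsc,m_l$. Its fixed locus is $Y^l$. The trace of $\sigma$ on the restriction of $V_i^{\boxtimes m}$ to this locus is $\Psi^{m_1}V_i\boxtimes\dotsb\boxtimes\Psi^{m_l}V_i$, where $\Psi$ denotes the Adams operations. We apply the Lefschetz--Riemann--Roch formula \cite{BFQ} for $\sigma$ to the approximations of the Borel construction for $T$. It expresses the $T$-equivariant Chern character of the desired trace as
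\[
 \int_{Y^l}\big(\ch_T(\Psi^{m_1}V_i)\boxtimes\dotsb\boxtimes\ch_T(\Psi^{m_l}V_i)\big)\cdot\theta_\sigma .
\]
Here $\theta_\sigma$ is a class in the completion of $H_T^*(Y^l;\C)$, built from $\kappa_m$ and from the tangent and normal bundles of $Y^l$. The integral depends on $V_i$ only through $c_T(V_i)$. The Chern character is injective on $R(T)\otimes\C$, so the claim follows.

It remains to treat $b=0$ with $2g-2+n\le0$, where every stable map lands in a fibre over $Y$. Now let $S$ and $Q$ be the tautological bundles on $\Gr(r,V_1\oplus V_2)\to Y$. Let $N$ be the bundle over this Grassmannian associated with $S$, with fibre $\bM_{g,n}(\Pp^{r-1},d)$. As in Step 4 above, the zero locus in $N$ of the natural section of $V_i^\vee\otimes Q$ is the space of stable maps to the fibres of $\Pp(V_i)\to Y$.

This zero locus has the same truncation as $M_i$. The obstruction theory of $M_i$ has the excess bundle $\mathbb E^\vee\otimes T_Y$, where $\mathbb E$ is the Hodge bundle (compare \cite[\S1.2]{MP}), and this bundle is defined on $N$. Thus the invariants have the form
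\[
 \int e(V_i^\vee\otimes Q)\cap\gamma\qquad\text{and}\qquad\chi\big(N,\xi\otimes\lambda_{-1}(V_i\otimes Q^\vee)\big),
\]
with $\gamma\in H_*^G(N)$ and $\xi\in G_0^G(N)$ independent of $i$. The first visibly depends only on $c_G(V_i)$. For the second, expand in Schur functors of $V_i$ and $Q^\vee$, push forward to $Y$, and apply $T$-equivariant Riemann--Roch on $Y$.
\end{proof}

\subsection{Sharpness}
In this subsection $G$ is trivial.

\begin{ex}\label{e:AR}
On $\Pp^3$ there are two topological vector bundles of rank two with $c_1=c_2=0$, and both are algebraic \cite{AR}. Let $V_1$ be the trivial one and $V_2$ the other. The Chern character is injective on $K^0(\Pp^3)$, so $[V_1]=[V_2]$. For every stable type, the moduli space of stable maps to $\Pp(V_2)$ therefore has a common degeneration with that of $\Pp^3\times\Pp^1$. On the other hand, Kuroki and Suh \cite{KS} show that these two manifolds have different sixth homotopy groups.
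\end{ex}

\begin{rmk}\label{r:gluing}
In Example \ref{e:AR} the families cannot be compatible with gluing in the following sense. Suppose that the nodal locus of each member for the type $(1,1,0,0)$ were, up to the involution exchanging the branches, $X\times_{X\times X}X$, where $X$ is the corresponding member for $(0,3,0,0)$. The nodal locus is quasi-smooth, while this fibre product has tangent complex $T_X\oplus T_X[-1]$ along $X$. So every $X$ would be smooth, and Ehresmann's theorem would make the two targets diffeomorphic.
\end{rmk}

\begin{ex}\label{e:rigid}
On $Y=\Pp^2$ let $V_1=\sO(3)\oplus\sO(1)^{\oplus3}$ and $V_2=\sO(2)^{\oplus3}\oplus\sO$. The Koszul complex shows that $[V_1]=[V_2]$. Suppose that one family over some $\Delta$ had fibres $\Pp(V_1)$ and $\Pp(V_2)$ at points $t_1$ and $t_2$. Near $t_i$ the family is smooth and representable over $Y\times\Delta$. Moreover
\[
 H^1(\Pp(V_i),T_{\Pp(V_i)/Y})=H^1(Y,\mathcal End(V_i)/\sO)=0 .
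\]
So the fibres over a Zariski neighbourhood of $t_i$ are isomorphic to $\Pp(V_i)$ over $Y$. The two neighbourhoods meet. This is impossible, since $V_1$ is not a twist of $V_2$. Hence two families are needed in Theorem \ref{t:spaces}, already for the type $(0,3,0,0)$.
\end{ex}

\subsection{Orbifold bases}
Let $\sY$ be a smooth proper Deligne--Mumford stack with projective coarse space, and let $G$ be trivial. We use balanced twisted curves and twisted stable maps \cite{AV,AGV}; degrees are now rational numbers. The inertia stack of $\Pp(V)$ is the disjoint union of the projectivized eigenbundles $\Pp(V_\zeta)$ over the inertia stack $I\sY$, where $\zeta$ runs over roots of unity. Its cohomology is spanned by the classes $\alpha h^k1_\zeta$, where $\alpha\in H^*(I\sY)$ and $1_\zeta$ is the unit of $\Pp(V_\zeta)$.

\begin{thm}\label{t:orbifold}
Suppose that $[V_1]=[V_2]$ in $K^0(\sY)$. For every stable type, the moduli spaces of twisted stable maps to $\Pp(V_1)$ and $\Pp(V_2)$ have a common degeneration over the moduli space of twisted stable maps to $\sY$. The corresponding orbifold descendant invariants with insertions $\alpha h^k1_\zeta$ are equal.
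\end{thm}

\begin{proof}
Call a morphism $c:C'\to C$ of twisted curves a contraction if it is representable, sends each marked gerbe into the corresponding marked gerbe, and induces a contraction of coarse curves. We claim that $Rc_*\sO_{C'}=\sO_C$ and that $c$ is an isomorphism on marked gerbes.

It suffices to check this on a geometric fibre, near a point $q\in C$ with a chart $[\widetilde C/\mu_m]$, $m>1$. Then $\widetilde C'=C'\times_C\widetilde C$ is a nodal curve. It is a $\mu_m$-cover of the coarse curve of $C'$, branched only at special points. Let $\Theta$ be the tree (possibly a point) in that coarse curve lying over $q$. It has two distinguished points. These are its two points of attachment if $q$ is a node, and its point of attachment and the marking if $q$ is a marking.

On each component of $\Theta$ the local monodromies have product $1$, and on the two branches of a node they are mutually inverse. Working inwards from the leaves, we see that they are trivial off the chain joining the distinguished points. Along the chain they generate $\mu_m$, because this is so on a branch of $\widetilde C$. The preimage of $\Theta$ is therefore again a tree of rational curves, and $\widetilde C'\to\widetilde C$ is a composite of blow-downs as in Section \ref{s:sections}. Both claims follow.

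We can now repeat the earlier arguments.
\begin{itemize}
\item The stack of twisted curves is smooth \cite{Ol}, and Hom stacks and Weil restrictions exist by \cite{HP}. The proof of Lemma \ref{l:etale} applies on the \'etale site of $C$.
\item Lemma \ref{l:closed} is applied to the coarse curves. In Lemma \ref{l:proper}, properness comes from \cite[Theorem 1.4.1]{AV}.
\item Proposition \ref{p:compare} holds for the representable morphism $\Pp(V_i)\to\sY$. The existence and uniqueness of the stabilization $C'\to C\to\sY$ are proved in \cite[\S9]{AV}. The first arrow is representable because the composite is, so it is a contraction.
\item In Theorem \ref{t:lefschetz} we take $A$ from the coarse curve. Serre vanishing holds because push-forward to the coarse curve is exact.
\end{itemize}
So the two moduli spaces are zero loci of bundles $E_1,E_2$ on one space $N$, with $[E_1]=[E_2]$. Proposition \ref{p:zero} gives the common degeneration.

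All insertions are restricted from $N$. Indeed, $\ev_j^*h$ is the first Chern class of $\sO(1)$ on the $j$-th marked gerbe. The class $\ev_j^*1_\zeta$ is the indicator function of the open and closed locus where the canonical generator of the isotropy group acts on $\sO(-1)$ by $\zeta$. The invariants therefore agree by \eqref{e:euler}.
\end{proof}

\begin{ex}
Let $\sY=B\mu_4$, let $\eta$ be a faithful character, and take $V_1=1\oplus\eta^2\oplus\eta^2$ and $V_2=1^{\oplus3}$. In $H^*(\sY;\Z)=\Z[x]/(4x)$ we have $c(V_1)=(1+2x)^2=1=c(V_2)$. However, $\Pp(V_1)$ has twisted sectors of age $1/2$, while all sectors of $\Pp(V_2)$ have age $0$. So the $K$-class in Theorem \ref{t:orbifold} cannot be replaced by the integral Chern classes. The same representations, with $G=\mu_4$ and $Y$ a point, show that connectedness of $G$ is needed in Theorem \ref{t:numbers}.
\end{ex}

\begin{thebibliography}{KMMP}

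\bibitem[AGV]{AGV} D.~Abramovich, T.~Graber, A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem[AV]{AV} D.~Abramovich, A.~Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002).

\bibitem[An]{An} T.~Annala, \emph{Chern classes in precobordism theories}, J. Eur. Math. Soc. 25 (2023).

\bibitem[AR]{AR} M.~F.~Atiyah, E.~Rees, \emph{Vector bundles on projective 3-space}, Invent. Math. 35 (1976).

\bibitem[BFQ]{BFQ} P.~Baum, W.~Fulton, G.~Quart, \emph{Lefschetz--Riemann--Roch and coherent sheaves on singular varieties}, Acta Math. 143 (1979).

\bibitem[Be]{Be} K.~Behrend, \emph{The product formula for Gromov--Witten invariants}, J. Algebraic Geom. 8 (1999).

\bibitem[BM]{BM} K.~Behrend, Yu.~Manin, \emph{Stacks of stable maps and Gromov--Witten invariants}, Duke Math. J. 85 (1996).

\bibitem[CK]{CK} I.~Ciocan-Fontanine, Y.~Koto, \emph{A mirror theorem for partial flag bundles}, arXiv:2602.09602.

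\bibitem[ES]{ES} G.~Ellingsrud, S.~A.~Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\Pp^2$}, J. Reine Angew. Math. 441 (1993).

\bibitem[Fa]{Fa} H.~Fan, \emph{Chern classes and Gromov--Witten theory of projective bundles}, arXiv:1705.07421.

\bibitem[FL]{FL} H.~Fan, Y.-P.~Lee, \emph{On Gromov--Witten theory of projective bundles}, arXiv:1607.00740.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[HP]{HP} D.~Halpern-Leistner, A.~Preygel, \emph{Mapping stacks and categorical notions of properness}, Compos. Math. 159 (2023).

\bibitem[He]{He} A.~Heller, \emph{Some exact sequences in algebraic $K$-theory}, Topology 3 (1965).

\bibitem[IK]{IK} H.~Iritani, Y.~Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.

\bibitem[Ke]{Ke} D.~Kern, \emph{A categorification of the quantum Lefschetz principle}, arXiv:2002.03990.

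\bibitem[KMMP]{KMMP} D.~Kern, \'E.~Mann, C.~Manolache, R.~Picciotto, \emph{Derived moduli of sections and push-forwards}, arXiv:2210.11386.

\bibitem[Kh]{Kh} A.~A.~Khan, \emph{Virtual fundamental classes of derived stacks I}, arXiv:1909.01332.

\bibitem[KKP]{KKP} B.~Kim, A.~Kresch, T.~Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003).

\bibitem[Ko]{Ko} Y.~Koto, \emph{A mirror theorem for non-split toric bundles}, arXiv:2310.09888.

\bibitem[KS]{KS} S.~Kuroki, D.~Y.~Suh, \emph{Cohomological non-rigidity of eight-dimensional complex projective towers}, Algebr. Geom. Topol. 15 (2015).

\bibitem[Le]{Le} Y.-P.~Lee, \emph{Quantum $K$-theory I: Foundations}, Duke Math. J. 121 (2004).

\bibitem[LLQW]{LLQW} Y.-P.~Lee, H.-W.~Lin, F.~Qu, C.-L.~Wang, \emph{Invariance of quantum rings under ordinary flops III: A quantum splitting principle}, Camb. J. Math. 4 (2016).

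\bibitem[LS]{LS} P.~Lowrey, T.~Sch\"urg, \emph{Derived algebraic cobordism}, J. Inst. Math. Jussieu 15 (2016).

\bibitem[Ma]{Ma} C.~Manolache, \emph{Virtual push-forwards}, Geom. Topol. 16 (2012).

\bibitem[MP]{MP} D.~Maulik, R.~Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology 45 (2006).

\bibitem[Op]{Op} OpenAI, \emph{Virasoro constraints under projectivization}, preprint, 2026, github.com/openai/math.

\bibitem[STV]{STV} T.~Sch\"urg, B.~To\"en, G.~Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015).

\bibitem[Th]{Th} R.~W.~Thomason, \emph{Equivariant resolution, linearization, and Hilbert's fourteenth problem over arbitrary base schemes}, Adv. Math. 65 (1987).

\end{thebibliography}

\end{document}
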